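# Beyond hook bipartitions: graded decomposition numbers for KLR modules of width two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb F$ be a field of characteristic $p\ge0$ and let $e\ge2$. We study KLR algebras of type $A^{(1)}_{e-1}$. For their cyclotomic quotients we use the conventions of Sutton [S] for graded Specht modules $S_\lambda$, simple modules $D_\mu$ and the operators $\uparrow_i^r$, with $q$ in place of $v$.

**Previous results.** Sutton [S] determined $[S_{((n-m),(1^m))}:D_\mu]_q$ for $e\ge3$. These modules have at most four composition factors, and the answer is independent of $p$. The closest other results are the following.

- Muth, Speyer and Sutton [MSS] treat the bihooks $((ke+a,1^b),(je+a,1^b))$ of bicharge $(0,0)$, for certain $a,b$.
- Two rows, or two columns, lead to the blob algebra. See Cox–Graham–Martin [CGM] for ungraded results. Plaza [P] and Libedinsky–Plaza [LP] give graded results under restrictions on the parameters.
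- In level two the answer is known for $e=\infty$ [BS], for core blocks [L] and for blocks of weight three [FP].
- Kleshchev and Ram [KR] classified the *homogeneous* simple modules, those concentrated in one degree. Gurevich [G] decomposed the product of two of them in finite type $A$ and characteristic zero.

**New results.** Sutton's modules are induction products of two one-dimensional modules. We prove the following for **every $e\ge2$ and every field**.

- **Theorem A** classifies the simple modules of *width at most two*, a class defined below, and gives their graded characters. It also gives the graded composition multiplicities of every module in this class.
- **Theorem B** is a closed formula for the graded composition multiplicities of the product of **any two homogeneous simple modules** in affine type $A$.
- **Theorem C** gives the graded decomposition numbers of all bipartitions whose components are rows, columns, or arbitrary partitions with hook lengths less than $e$. It also gives a characteristic-free family in arbitrary level, which includes every partition with hook lengths less than $2e$.
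- **Corollary D** makes explicit the case $e=2$ excluded in [S]. There the answer depends on $p$.

Sutton's theorem and the two-row and two-column cases are special cases of Theorem C. General bihooks can have larger width, and we do not treat them.

Our diagrams are annular versions of the ladders of skew Howe duality [CKM, Q]. Expanding a product over oriented diagrams follows the ideas of Temperley–Lieb immanants [RS] and of [BS]. Gurevich [G] also isolates a term of extreme degree, as we do in §5.

## 2. Definitions and statements

### 2.1 Standard facts

Let $I=\mathbb Z/e\mathbb Z$, with Cartan matrix $(a_{ij})$. The *content* of a word in $I$ is the vector $\gamma\in\mathbb N^I$ counting its letters. Write $1_A$ for the indicator vector of $A\subseteq I$, and put $\delta=1_I$.

Modules over the KLR algebra $R_\gamma$ are graded and finite-dimensional. Put $M_{\mathbf i}=\dim_q e(\mathbf i)M$ and $\operatorname{ch}M=\sum M_{\mathbf i}\,\mathbf i$. Write $[r]$ for the balanced quantum integer. We use these facts from [KL].

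**(F1)** Each simple module has a unique shift whose character is invariant under $q\mapsto q^{-1}$. These *irreducible characters* are linearly independent over $\mathbb Z[q^{\pm1}]$.

**(F2)** The quantum Serre relations hold at any position in a word:

- $M_{..ij..}=M_{..ji..}$ if $a_{ij}=0$;
- $[2]M_{..iji..}=M_{..iij..}+M_{..jii..}$ if $a_{ij}=-1$;
- $[3](M_{..iiji..}-M_{..ijii..})=M_{..iiij..}-M_{..jiii..}$ if $a_{ij}=-2$.

If $\mathbf i$ has $c$ disjoint pairs of equal consecutive letters, then $M_{\mathbf i}\in[2]^c\,\mathbb N[q^{\pm1}]$.

**(F3)** The restriction functor $e_i$ deletes a final letter $i$ and kills other words. If $\theta$ is an irreducible character and $e_i^{r+1}\theta=0$, then $e_i^r\theta/[r]!$ is zero or irreducible.

**(F4)** $\operatorname{ch}(M\circ N)$ is the quantum shuffle product. A shuffle has weight $q^{-\sum a_{ij}}$, summed over pairs in which a letter $j$ from $N$ precedes a letter $i$ from $M$.

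**(F5)** Reversing all words permutes the irreducible characters.

### 2.2 Words as particle moves

Regard $I$ as a circle of *sites*. The letter $i$ moves one particle from site $i$ to site $i+1$. A word of content $\gamma$ changes the occupation numbers by $\partial\gamma$, where $(\partial\gamma)_s=\gamma_{s-1}-\gamma_s$.

Let $W(A,\alpha)$ be the set of words of content $\alpha$ that, starting from $1_A$, keep all occupation numbers in $\{0,1\}$. If this set is nonempty, there is a simple module $C(A,\alpha)$ with character $\sum_{\mathbf i\in W(A,\alpha)}\mathbf i$. For $e=2$ it is one-dimensional. For $e\ge3$, the letters $s-1$ and $s$ alternate in an order fixed by $A$. Thus $W(A,\alpha)$ is one homogeneous commutation class, and [KR] constructs the module.

Up to shift, these are all the homogeneous simple modules. Indeed, let $e\ge3$. By [KR], two successive occurrences of $i$ in a homogeneous word enclose at least two letters $i\pm1$. If they enclosed two letters $i+1$, then two successive such letters would enclose two letters $i+2$, and so on indefinitely. The same holds for $i-1$. Hence $s-1$ and $s$ alternate for all $s$. For $e=2$, alternation follows from (F2).

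A *state* is a vector $\nu\in\{0,1,2\}^I$ whose sum satisfies $0<|\nu|<2e$. A word is *legal* for $\nu$ if, starting from $\nu$, it keeps all occupation numbers in $\{0,1,2\}$. Let $\mathcal C(\nu,\gamma)$ be the category of $R_\gamma$-modules all of whose words are legal for $\nu$. A module in such a category has *width at most two*.

Fix $\nu$ and $\gamma$ such that $\eta=\nu+\partial\gamma$ is a state.

### 2.3 Diagrams

We work on the cylinder $(\mathbb R/e\mathbb Z)\times[0,1]$. The *wall* $H_i$ is the vertical line at $i+\frac12$. *Strip $s$* is the region between $H_{s-1}$ and $H_s$.

A *diagram* is an isotopy class of finite systems of disjoint simple curves, with no contractible closed curves. Its endpoints are the $(s,0)$ with $\nu_s=1$ and the $(s,1)$ with $\eta_s=1$. Its components are *cups* (both ends on top), *caps* (both ends at the bottom), *through strands*, and *loops* going round the cylinder.

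The *ladder* of a legal word is drawn from bottom to top. For each letter $i$, draw a horizontal rung from $i$ to $i+1$. Draw a vertical segment at a site whenever it holds exactly one particle. Each letter changes the parity at both of its sites, so the result is a system of curves. Call its contractible closed components *circles*. Let $c(\mathbf i)$ be their number, and let $X(\mathbf i)$ be the diagram left after erasing them. Put
$$\chi_X=\sum_{X(\mathbf i)=X}[2]^{c(\mathbf i)}\,\mathbf i,$$
summed over legal words of content $\gamma$.

Let $\operatorname{cr}_i(X)$ be the least number of crossings of $X$ with $H_i$, and put
$$d_i=d_i(X)=\tfrac12(\gamma_i-\operatorname{cr}_i(X)).$$
The *flux* $\phi\in\mathbb Z^I$ of an orientation of $X$ counts, at each wall, rightward minus leftward crossings. Call $X$ *admissible* if:

- **(A1)** every $d_i$ is a nonnegative integer;
- **(A2)** if $X$ has $|\nu|$ through strands then $\gamma=\phi$, and if it has $2e-|\nu|$ through strands then $\gamma=-\phi$. Here all strands are oriented upwards.

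In the first case of (A2), $\nu$ and $\eta$ have no entry $2$. In the second they have no entry $0$. In both cases $X$ consists only of through strands.

### 2.4 The theorems

Let $V$ be the natural module of $SL_2(\overline{\mathbb F})$. Let $T(m)$ be the indecomposable tilting module of highest weight $m$, with weight spaces $T(m)_w$. Define mutually inverse unitriangular matrices by
$$[V]^k=\sum_m t_{k,m}[T(m)],\qquad [T(m)]=\sum_k\tau_{m,k}[V]^k.$$
These are explicit by [D]. If $m+1=m_rp^r+\dots+m_0$ in base $p$, with $m_r\ne0$, then $\operatorname{ch}T(m)$ is the sum of the Weyl characters of the distinct dimensions $m_rp^r\pm m_{r-1}p^{r-1}\pm\dots\pm m_0$. For $p=0$ it is the Weyl character of dimension $m+1$.

A diagram without through strands has the form $P_m$, where $P$ consists of cups and caps and $m$ loops have been added. Define
$$\theta_X=\chi_X\ \text{ if $X$ has a through strand},\qquad \theta_{P_m}=\sum_k t_{k,m}\,\chi_{P_k}.$$

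**Theorem A.**

1. *The diagrams of legal words of content $\gamma$ are exactly the admissible diagrams.*
2. *Up to shift, the simple modules in $\mathcal C(\nu,\gamma)$ are modules $L_X$ indexed by the admissible diagrams, and $\operatorname{ch}L_X=\theta_X$.*
3. *For $M\in\mathcal C(\nu,\gamma)$, the quotient $f_X(M)=M_{\mathbf i}/[2]^{c(\mathbf i)}$ depends only on $X=X(\mathbf i)$. We have $[M:L_X]_q=f_X(M)$ if $X$ has a through strand, and $[M:L_{P_m}]_q=\sum_k\tau_{m,k}f_{P_k}(M)$.*
4. *Let $i_1^{\epsilon_1}\cdots i_r^{\epsilon_r}$ be a peeling word of $X$, as constructed in §3. If $L_X$ factors through a cyclotomic quotient, then $L_X\cong D_\mu$ with $\mu=\varnothing\uparrow_{i_1}^{\epsilon_1}\cdots\uparrow_{i_r}^{\epsilon_r}$. This label is independent of $p$.*

Now consider $C(A,\alpha)\circ C(B,\beta)$, and put $\nu=1_A+1_B$ and $\gamma=\alpha+\beta$. An orientation $o$ of a diagram is *compatible* if it points up at bottom endpoints in $A$, points down at those in $B$, and has flux $\alpha-\beta$. Put
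$$\deg o=\#\{\text{rightward cups}\}-\#\{\text{rightward caps}\},\qquad h=\sum_i\alpha_i\bigl(1_B(i+1)-1_B(i)\bigr).$$

**Theorem B.** *The product lies in $\mathcal C(\nu,\gamma)$. Let $X$ be admissible, with $m\ge0$ loops. If $X$ has no compatible orientation, then $L_X$ is not a composition factor. If it has a compatible orientation $o$, then*
$$[C(A,\alpha)\circ C(B,\beta):L_X]_q=q^{\,h+\deg o}\,\dim T(m)_w,$$
*where $w$ is the number of rightward loops minus the number of leftward loops.*

*If $|A|\ne|B|$, or if $\alpha$ or $\beta$ has a zero entry, then the product is multiplicity-free and these numbers are independent of $p$.*

Call a partition $\lambda$ of charge $\kappa$ *elementary* if it appears in this table. If several lines apply, use any one.

| $\lambda$ | set | shift $g$ |
|---|---|---|
| $(m)$ | $\{\kappa\}$ | $0$ |
| $(1^m)$ | $I\setminus\{\kappa+1\}$ | $\lfloor m/e\rfloor$ |
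| all hook lengths $<e$ | $\{\kappa-\lambda_1'+1,\dots,\kappa\}$ | $0$ |

The *window* of any partition $\lambda$ of charge $\kappa$ is the integer interval $[\kappa-\lambda'_1+1,\ \kappa+\lambda_1]$.

**Theorem C.**

1. *Let $\lambda$ be a bipartition with elementary components and any bicharge $(\kappa_1,\kappa_2)$. Let $B,\beta,g_1$ be the set, content and shift of its first component, and $A,\alpha,g_2$ those of its second. Then $[S_\lambda:L_X]_q$ is $q^{g_1+g_2+\alpha_{\kappa_1}}$ times the number in Theorem B, and there are no other composition factors.*
2. *Let $\lambda$ be a nonempty multipartition of any level whose windows together contain each residue at most twice. Then $S_\lambda$ has width at most two, and $[S_\lambda:L_X]_q=f_X(S_\lambda)$ for all admissible $X$. This number is zero or a power of $q$, and is independent of $p$.*

For $e=2$, normalise $\kappa_1=0$ and $\kappa_2\in\{0,1\}$. Write $n=\kappa_2+2u+r\ge1$ with $r\in\{0,1\}$. For $0\le b\le\kappa_2$ and $0\le j\le u$, define $\mu_{b,j}$ as follows.

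| $(\kappa_2,b)$ | $j=0$ | $j\ge1$ |
|---|---|---|
| $(0,0)$ | $((n),\varnothing)$ | $((n-j,j-1),(1))$ |
| $(1,0)$ | $((n),\varnothing)$ | $((n-j,j),\varnothing)$ |
| $(1,1)$ | $((n-1),(1))$ | $((n-j-1,j-1),(2))$ |

**Corollary D.** *Let $e=2$. Put $x=2\lfloor m/2\rfloor$ if $\kappa_2=0$, and $x=m$ if $\kappa_2=1$. Then*
$$[S_{((n-m),(1^m))}:D_{\mu_{b,j}}]_q=q^{x-b}\Bigl(\dim T(u-j)_{m-b-u}+rq\,\dim T(u-j)_{m-b-u-1}\Bigr),$$
*and there are no other composition factors.*

When $e=2$, rows and columns have the same residues. So this corollary is a degenerate two-row case, and it overlaps with [MSS] when $\kappa_2=0$.

## 3. Peeling diagrams

### Taut drawings

A *U-turn* is a piece of curve inside a strip with both ends on the same wall. A drawing transverse to the walls is *taut* if it has no U-turn. Removing innermost U-turns makes any drawing of a diagram taut.

In a taut drawing, a loop crosses each wall once. An arc, lifted to the universal cover, crosses exactly the walls separating its ends, once each. So a taut drawing attains every $\operatorname{cr}_i$, while a drawing with a U-turn at $H_i$ has more than $\operatorname{cr}_i$ crossings there.

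An endpoint *leans left* (or *right*) if the other end of its lifted arc is further left (or right). A taut drawing is determined, strip by strip, by the $\operatorname{cr}_i$ and the leanings. A top endpoint leaning towards a wall is joined within its strip to the highest crossing on that wall, since a higher crossing would force a U-turn.

### Orientations

Let $X$ be admissible and oriented. Let $A$ consist of the sites with $\nu_s=2$ and the upward bottom endpoints. Let $B$ consist of the sites with $\nu_s=2$ and the downward bottom endpoints. Define $A',B'$ in the same way at the top. Put $\alpha=(\gamma+\phi)/2$ and $\beta=(\gamma-\phi)/2$. In a taut drawing,
$$\begin{aligned}\alpha_i&=d_i+\#\{\text{rightward crossings of }H_i\},\\ \beta_i&=d_i+\#\{\text{leftward crossings of }H_i\}.\end{aligned}\tag{1}$$
Conservation of flow in each strip gives $1_{A'}-1_{B'}=1_A-1_B+\partial\phi$. Hence
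$$1_{A'}=1_A+\partial\alpha,\qquad 1_{B'}=1_B+\partial\beta.\tag{2}$$

The difference $|A|-|B|$ counts upward minus downward through strands. Therefore (A2) implies that $\alpha=0$ if $A\in\{\varnothing,I\}$, and that $\beta=0$ if $B\in\{\varnothing,I\}$.

**Lemma 1.** *Suppose $1_{A'}=1_A+\partial\alpha$, with $0\ne\alpha\in\mathbb N^I$ and $A\ne\varnothing,I$. Then some $l$ satisfies $\alpha_l>0$, $l\notin A'$ and $l+1\in A'$. Moreover $W(A,\alpha)\neq\varnothing$.*

*Proof.* The first claim is clear if $\alpha$ has full support. Otherwise take a maximal cyclic interval $[s,s']$ in the support. The equation forces $s\notin A'$ and $s'+1\in A'$, so some $l\in[s,s']$ works. Undoing the move $l$ and using induction proves the second claim. ∎

Thus every orientation of an admissible diagram defines modules $C(A,\alpha)$ and $C(B,\beta)$.

### Descents

Let $X$ be admissible and tautly drawn. We call $i$ a *descent* in the following cases, listed by the value of $(\eta_i,\eta_{i+1})$. In each case we define a diagram $X^i$.

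- **(a)** $(1,1)$, where $i$ leans right and $i+1$ leans left. These points are then joined by a *short cup*, crossing only $H_i$. Delete it.
- **(b)** $(0,1)$ or $(1,2)$, where either the top endpoint leans towards $H_i$ or $d_i>0$. Slide that endpoint across $H_i$.
- **(c)** $(0,2)$ with $d_i>0$. Keep the curves unchanged.
- **(d)** $(0,2)$ with $d_i=0<\gamma_i$. Cut at the highest crossing with $H_i$. Drag the two ends up, on either side of $H_i$, to the top points $i$ and $i+1$.

Put $\epsilon_i=2$ in case (c) and $\epsilon_i=1$ otherwise. The content attached to $X^i$ is $\gamma$ with $\gamma_i$ lowered by $\epsilon_i$.

Each operation yields a taut drawing. It lowers $d_i$ by one in (c), and also in (b) when the endpoint does not lean towards $H_i$. Otherwise it preserves $d_i$. We will often use the following.

**Locality.** Passing to $X^i$ changes neither $d_j$ for $j\ne i$, nor the leaning of any top endpoint outside $\{i,i+1\}$.

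**Lemma 2.**

1. *The diagram of a legal word is admissible.*
2. *If $i$ is a descent of an admissible $X$, then $X^i$ is admissible. Appending $i^{\epsilon_i}$ to a word with diagram $X^i$ gives diagram $X$ and creates $\epsilon_i-1$ circles.*
3. *If a word with diagram $X$ ends in $i$, then $i$ is a descent and the word does not end in $i^{\epsilon_i+1}$. If it ends in $i^{\epsilon_i}$, deleting these letters gives diagram $X^i$.*

*Proof.* (1) The ladder crosses $H_i$ exactly $\gamma_i$ times, which gives (A1). If there are $|\nu|$ through strands, no intermediate state has an entry $2$. Every rung then moves a strand to the right, so $\gamma=\phi$. The other case of (A2) is symmetric.

(2) Only (A2) for $X^i$ needs proof. In cases (a) and (c), the new top state contains both $0$ and $2$, so (A2) is vacuous. In case (b), both sides of the relevant equation in (A2) change equally.

In case (d), suppose (A2) applies to $X^i$. Then $X^i$ has only through strands. Neither $i$ nor $i+1$ leans towards $H_i$, because $X$ was taut. So no strand crosses $H_i$. Since $d_i=0$, the upward orientation has $\alpha_i=\beta_i=0$. By (2), $\beta$ is constant if there are no entries $2$, and $\alpha$ is constant if there are no entries $0$. This gives (A2).

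(3) Write the word as $\mathbf ki$, and put $Y=X(\mathbf k)$. If $(\eta_i,\eta_{i+1})=(1,1)$, the last rung is a short cup. If it is $(0,1)$ or $(1,2)$, then $Y$ is obtained by sliding the endpoint, and (A1) for $Y$ forces the condition in (b).

If it is $(0,2)$, then $i$ is a descent because $\gamma_i>0$. A final $ii$ forms a circle, so it occurs only in case (c), and deleting it leaves $X^i$.

In case (d), add the last rung to a taut drawing of $Y$. The result crosses $H_i$ at most $\gamma_i=\operatorname{cr}_i(X)$ times. So it has no circle and no U-turn at $H_i$, and it is a taut drawing of $X$. The new rung is its highest crossing with $H_i$, whence $Y=X^i$. ∎

**Lemma 3.** *An admissible $X$ with $\gamma\ne0$ has a descent. More precisely:*

1. *An innermost cup, with lifted ends $s<s'$, gives a descent $l$ with $s\le l<s'$.*
2. *Suppose there are no cups. If a top endpoint leans left, there is a descent $l$ with $\eta_l=0$. If one leans right, there is a descent $l$ with $\eta_{l+1}=2$.*

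*Proof.* (1) The entries of $\eta$ strictly between $s$ and $s'$ are $0$ or $2$. Mark $s$ and the zeros with $+$. Mark $s'$ and the twos with $-$. Some consecutive pair $l,l+1$ is marked $+,-$. The cup crosses $H_l$, so $l$ is a descent.

(2) Orient through strands upwards and all other components leftwards. Then $A'=\{s:\eta_s\ge1\}$. By (1), $\alpha\ne0$ if some top endpoint leans left or some $d_i>0$. In that case Lemma 1 gives $l$ with $\alpha_l>0$, $\eta_l=0$ and $\eta_{l+1}\ge1$.

If $\eta_{l+1}=2$ or $d_l>0$, then $l$ is a descent. Otherwise a through strand crosses $H_l$ rightwards. Strands are disjoint, so the top endpoint $l+1$ leans left, and again $l$ is a descent.

For an endpoint leaning right, orient the other components rightwards and argue in the same way with $\beta$ and $B'=\{s:\eta_s=2\}$.

It remains to find a descent when there are no cups, all $d_i=0$, and all through strands are vertical. The first orientation then has $\beta=\gamma\ne0$. Lemma 1 gives $l$ with $\operatorname{cr}_l=\gamma_l>0$, $\eta_l\le1$ and $\eta_{l+1}=2$. A vertical strand in strip $l$ would prevent any crossing of $H_l$. So $\eta_l=0$, and $l$ is a descent. ∎

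When $\gamma=0$, the only admissible diagram is that of the empty word. Repeatedly removing descents therefore gives each admissible $X$ a word $i_1^{\epsilon_1}\cdots i_r^{\epsilon_r}$ with diagram $X$, where $i_r$ is the first descent removed. We call it a *peeling word*. Its circles correspond to the exponents equal to $2$. **This proves Theorem A(1).**

## 4. Word multiplicities depend only on the diagram

For legal words of content $\gamma$, write $\mathbf i\sim\mathbf j$ if they have the same diagram and
$$M_{\mathbf i}/[2]^{c(\mathbf i)}=M_{\mathbf j}/[2]^{c(\mathbf j)}\quad\text{for all }M\in\mathcal C(\nu,\gamma).$$
Appending a legal letter preserves $\sim$. Indeed, all words of $e_iM$ are legal, and the number of new circles depends only on the old diagram and the letter.

**Proposition 4.** *Legal words with the same content and the same diagram are equivalent.*

*Proof for $e\ge3$.* We use two moves.

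**(M1)** If $a_{ij}=0$, then $\mathbf uij\sim\mathbf uji$ whenever either word is legal. This is immediate from (F2).

**(M2)** Let $j=i\pm1$. If one of $\mathbf uiji$, $\mathbf uiij$, $\mathbf ujii$ is legal, then the first and exactly one other are legal, and these two are equivalent.

To check (M2), take $j=i+1$. The other case follows by reflecting the cylinder and exchanging $0$ and $2$. Let the state after $\mathbf u$ be $(x,y,z)$ at the sites $i,i+1,i+2$. All three words require $x=2$ and $z\le1$. In addition, $iji$ requires $y\le1$, $iij$ requires $y=0$, and $jii$ requires $y=1$.

In each legal case, the left end of the $j$-rung is joined to site $i+1$: at the top of the three-letter block if $y=0$, and at its bottom if $y=1$. In $iji$ this connection runs through a U-turn. In the other word it is direct, and $ii$ is a circle. The diagrams agree, and (F2) gives the equivalence.

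Now use induction on the length. Fix an admissible $X$ with $\gamma\ne0$. For a descent $i$, call a word with diagram $X$ *$i$-good* if it ends in $i^{\epsilon_i}$. Such words exist. By Lemma 2(3) and induction, all $i$-good words are equivalent.

**Step 1: good words for distinct descents $i,j$ are equivalent.**

Suppose $a_{ij}=0$. By locality, $X$ has a word $\mathbf u\,j^{\epsilon_j}i^{\epsilon_i}$. Apply (M1).

Otherwise we may take $j=i+1$. The list of descents forces $\eta_{i+1}=1$, so $\epsilon_i=\epsilon_j=1$.

Suppose the endpoint $i+1$ does not lean left. Then $\eta_i=0$ and $d_i>0$, so $i$ is a descent of $X^j$ of type (c). Hence $X$ has a word $\mathbf uiij$, and $\mathbf uiij\sim\mathbf uiji$. The first word is $j$-good and the second is $i$-good.

If the endpoint leans left, it does not lean right. The symmetric argument then uses $\mathbf ujji\sim\mathbf ujij$.

**Step 2: every word with diagram $X$ is equivalent to a good word.**

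By Lemma 2(3), we need only consider $\mathbf kj$ with $j$ of type (c). Put $Y=X(\mathbf k)$.

Call an admissible diagram with top endpoints $j,j+1$ *slack* if $d_j>0$, or $j$ leans right, or $j+1$ leans left. Adding a $j$-rung to its taut drawing creates a U-turn exactly in the last two cases. So the resulting diagram has $d_j>0$ if and only if the original is slack. In particular, $Y$ is slack.

The word $\mathbf k$ is nonempty, since $\gamma_j\ge2$. For any descent $l$ of $Y$, induction gives $\mathbf k\sim\mathbf k'l^{\epsilon_l}$. We can finish in each of four cases.

1. *$l=j$.* Then $\mathbf kj\sim\mathbf k'jj$, which is good.
2. *$a_{lj}=0$.* By locality $Y^l$ is slack, so $j$ is a descent of $X(\mathbf k'j)$ of type (c). Induction gives $\mathbf k'j\sim\mathbf ujj$. By (M1), $\mathbf kj\sim\mathbf u\,l^{\epsilon_l}jj$.
3. *$l=j+1$, and either $d_j(Y)>0$ or $j$ leans right.* Here $\epsilon_l=1$, and $Y^l$ has top state $(1,2)$ at $j,j+1$. By locality, $j$ is a descent of $Y^l$. Induction and (M2) give $\mathbf kj\sim\mathbf ujlj\sim\mathbf uljj$. The alternative $\mathbf ujjl$ is illegal because $\eta_{j+1}=2$.
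4. *$l=j-1$, and either $d_j(Y)>0$ or $j+1$ leans left.* This is symmetric to case 3.

It remains to show that one of these cases occurs. If $d_j(Y)>0$, any descent of $Y$ will do. Otherwise, by symmetry, assume $j+1$ leans left. Then any descent $l\ne j+1$ will do.

If $Y$ has a cup, take $l$ from Lemma 3(1). Equality $l=j+1$ would make $j+1$ the left end of that innermost cup, so it would lean right. If $Y$ has no cup, Lemma 3(2) gives a descent $l$ at an empty site, so $l\neq j+1$.

*Proof for $e=2$.* If $|\nu|$ is $1$ or $3$, there is only one legal word of each length. Let $|\nu|=2$ and write $I=\{i,j\}$.

If $\nu=(1,1)$, the first letter forms the cap of the diagram, and so is determined by the diagram. Apart from this letter, the word is a sequence of pairs, possibly followed by one letter forming a cup. When both particles are at $i$, the next pair is either $ii$, a circle, or $ij$, a loop.

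Words containing $iii$ are illegal. So (F2) gives $\mathbf u\,ii\,ji\sim\mathbf u\,ij\,ii$, which interchanges an adjacent circle and loop. The diagram and length determine how many there are of each, and the result follows. ∎

Consequently, for $M\in\mathcal C(\nu,\gamma)$,
$$\operatorname{ch}M=\sum_{X\text{ admissible}}f_X(M)\,\chi_X,\qquad f_X(M)\in\mathbb N[q^{\pm1}].\tag{3}$$
Positivity follows by applying (F2) to a peeling word. The $\chi_X$ in (3) are nonzero and have disjoint supports.

## 5. Products of homogeneous modules

**Proposition 5.** *The module $C(A,\alpha)\circ C(B,\beta)$ lies in $\mathcal C(1_A+1_B,\alpha+\beta)$, and*
$$\operatorname{ch}\bigl(C(A,\alpha)\circ C(B,\beta)\bigr)=\sum_X\ \sum_{o\text{ compatible}}q^{\,h+\deg o}\chi_X.\tag{4}$$
*All compatible orientations of a given $X$ have the same degree and the same $w$.*

*Proof.* Colour the particles of the first factor red and those of the second blue. A shuffle is a sequence of coloured moves in which no site ever holds two particles of the same colour. Its underlying word is legal.

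Orient a vertical segment of the ladder upwards if its particle is red and downwards if it is blue. Orient red rungs rightwards and blue rungs leftwards.

These directions agree at every corner. When a site passes between occupations $0$ and $1$, its segment has the colour of the moving particle. When it passes between $1$ and $2$, its segment has the other colour. The same rules recover the colouring from the orientation. Thus shuffles with a given word correspond bijectively to orientations of its ladder with the prescribed bottom directions and flux $\alpha-\beta$.

Put $h_i(B)=1_B(i)-1_B(i+1)$. A blue move $j$ changes $h_i$ by $-a_{ij}$. By (F4), a red letter $i$ contributes $h_i(\tilde B)-h_i(B)$ to the degree, where $\tilde B$ is the current blue set. The terms $-h_i(B)$ sum to $h$.

The term $h_i(\tilde B)$ is $1$ if the state at $i,i+1$ just before the move is $(2,0)$. It is $-1$ if that state is $(1,1)$, and $0$ otherwise. So these terms count the rightward local minima of the ladder minus its rightward local maxima.

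After smoothing, this is the signed number of times the tangent passes through the rightward direction. It is invariant under isotopies keeping the ends vertical. Its values are:

- $\pm1$ on the two orientations of a circle;
- $1$ on a rightward cup;
- $-1$ on a rightward cap;
- $0$ on all other components.

Summing over the orientations of circles gives (4).

Finally, by (2), compatibility fixes the directions at all endpoints. It therefore fixes the orientation of every arc, and the flux then fixes $w$. ∎

Let $U_P$ denote the $\mathbb Q$-span of the $\chi_{P_k}$ for $k\ge0$.

**Proposition 6.** *If $X$ is admissible and has a through strand, then $\chi_X$ is irreducible. Each $U_P$ has a basis of irreducible characters. These are all the irreducible characters of $\mathcal C(\nu,\gamma)$, and each occurs in a product (4).*

*Proof.* Let $M$ be a product as in (4). For every $Y$,
$$f_Y(M)=\sum_L[M:L]_q\,f_Y(L),$$
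where $L$ runs over the simple modules normalised as in (F1). The left side is an integer multiple of one power of $q$. By (3), all polynomials on the right have nonnegative coefficients, and $f_Y(L)$ is invariant under $q\mapsto q^{-1}$.

So in every nonzero term, $f_Y(L)$ is a constant and $[M:L]_q$ is a multiple of that same power of $q$. It follows that

> $(*)$ the sum of the terms $\chi_X$ in (4) with a fixed value of $\deg o$ is a sum of irreducible characters, each an $\mathbb N$-combination of the $\chi_Y$.

Now let $X$ be admissible, with $t$ through strands. Let $o$ orient through strands upwards, cups and loops rightwards, and caps leftwards. Take the product attached to $o$ in §3. It has $|A|-|B|=t$.

Any $Y$ with a compatible orientation $o'$ has at least $t$ through strands. Hence
$$\deg o'\le\#\text{cups}(Y)\le\#\text{cups}(X)=\deg o.$$
Suppose equality holds. Then $Y$ has exactly $t$ through strands, all upward. All its cups are rightward and all its caps are leftward. The directions at the endpoints then determine the cups and caps by cyclic bracket matching. So $Y$ has the same cups and caps as $X$.

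If $t>0$, the through strands are determined up to a shift of their top ends in the universal cover. A nontrivial shift changes the flux. Thus $Y=X$, and $(*)$ shows that $\chi_X$ is irreducible.

If $X=P_m$, the sum in $(*)$ for the top degree is
$$\sum_{j\ge0}\binom{m+2j}{j}\chi_{P_{m+2j}}.$$
By positivity, its irreducible constituents lie in $U_P$. As $m$ varies, these sums span $U_P$ by unitriangularity.

The irreducible characters found so far span all the $\chi_X$. By (3) and (F1), there are no others. ∎

## 6. Diagrams without through strands

**Proposition 7.** *If $P_m$ is admissible, then $\theta_{P_m}$ is irreducible.*

*Proof.* Call $(\nu,\gamma,P)$ *settled* if the statement holds for all $m$. The nonzero $\theta_{P_m}$ are exactly those with $P_m$ admissible, and they form a basis of $U_P$. We use two reductions.

**Extension.** Suppose $r=\eta_i-\eta_{i+1}>0$. Increase $\gamma_i$ by $r$. Let $P^+$ be obtained by sliding the top endpoint across $H_i$ if $r=1$, and put $P^+=P$ if $r=2$. The ladders give
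$$e_i^r\chi_{P_k^+}=[r]!\,\chi_{P_k},\qquad e_i^{r+1}\chi_{P^+_k}=0\qquad\text{for all }k.\tag{5}$$
By (F3), if the extended triple is settled, so is the original.

**Deleting a short cup.** Suppose $P$ has a short cup across $H_i$, and $U_P\ne0$. Delete the cup to obtain $P^-$, and lower $\gamma_i$ by one. No $d_j$ changes, and
$$e_i\chi_{P_k}=\chi_{P^-_k},\qquad e_i^2\chi_{P_k}=0.\tag{6}$$
So $e_i:U_P\to U_{P^-}$ is an isomorphism. By (F3) and Proposition 6, it matches the two bases of irreducible characters. It also matches the $\theta$'s. If the smaller triple is settled, so is the original.

If an innermost cup is not short, then $\eta_l>\eta_{l+1}$ at some wall $H_l$ that it crosses. Extension at $l$ either shortens the cup or replaces $(2,0)$ by $(0,2)$ inside it. After finitely many extensions the cup is short, and we delete it. In this way we remove all cups.

Reversing words turns diagrams upside down and replaces $(\nu,\eta)$ by $(2\delta-\eta,\,2\delta-\nu)$. By (F5), we can therefore remove all caps too.

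Now $\nu$ and $\eta$ have only entries $0$ and $2$. By Lemma 1, extensions can move the twos of $\eta$ to any set of the same size. Reversed extensions do the same for $\nu$. It thus suffices to treat
$$P=\varnothing,\qquad \nu=\eta=2\cdot1_A,\qquad A=\{s+1,\dots,e\},\qquad\gamma=n\delta,$$
with $1\le s<e$. In this case $\dim U_P=\lfloor n/2\rfloor+1$.

Every word of $C(A,\delta)$ starts with $0$ and ends with $s$. So it is the minuscule module $L_{\delta,s}$ of Kleshchev and Muth. We use the following result [KM, Introduction, Theorems 6 and 10].

> The composition factors of $L_{\delta,s}^{\circ n}$ are modules $L(\lambda)$ indexed by $\lambda\vdash n$. There is a word $g_1\cdots g_e$ of $L_{\delta,s}$ with the following property. Put $\mathbf g^{(a)}=g_1^a\cdots g_e^a$ and $\mathbf g^\rho=\mathbf g^{(\rho_1)}\cdots\mathbf g^{(\rho_n)}$. Then, for every composition $\rho=(\rho_1,\dots,\rho_n)$ of $n$,
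> $$L(\lambda)_{\mathbf g^\rho}=\prod_j([\rho_j]!)^e\cdot\dim L_{GL_n}(\lambda)_\rho,$$
> where $L_{GL_n}(\lambda)$ is the simple module of highest weight $\lambda$.

The restriction of $C(A,a\delta)$ to $R_\delta^{\otimes a}$ is $C(A,\delta)^{\boxtimes a}$. By Frobenius reciprocity, $C(A,a\delta)$ is a quotient of $L_{\delta,s}^{\circ a}$.

By Proposition 6, each irreducible character in $U_P$ occurs in some $C(A,a\delta)\circ C(A,(n-a)\delta)$. It therefore equals some $\operatorname{ch}L(\lambda)$. The word $\mathbf g^\lambda$ occurs in $L(\lambda)$ and must be legal, so $\lambda_1\le2$. There are $\lfloor n/2\rfloor+1$ such partitions, so all of them occur.

Let $\lambda=(2^a,1^m)$ and $\rho=(2^j,1^k)$. The ladder of $\mathbf g^\rho$ consists of $ej$ circles and $k$ loops. Hence
$$f_{P_k}(L(\lambda))=\dim L_{GL_n}(\lambda)_\rho.$$
By Donkin's form of skew Howe duality ([D, §3]; see also [MP]), this dimension is the multiplicity of the $GL_2$-tilting module $T(\lambda')$ as a summand of $\bigotimes_i\Lambda^{\rho_i}V$. Restricting to $SL_2$ shows that it equals $t_{k,m}$. So $\operatorname{ch}L(\lambda)=\theta_{P_m}$. ∎

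**Proof of Theorem A(2)–(4).** Propositions 6 and 7 give (2). Part (3) follows from equation (3) by inverting $(t_{k,m})$.

Each added loop crosses every wall, so
$$\theta_X=\chi_X\quad\text{whenever some }d_i(X)=0.\tag{7}$$
For every descent $i$ of $X$, we claim that
$$e_i^{\epsilon_i}\theta_X=[\epsilon_i]!\,\theta_{X^i},\qquad e_i^{\epsilon_i+1}\theta_X=0.$$
If $X$ has a through strand, so does $X^i$, and this is Lemma 2. In type (d) it follows from Lemma 2 and (7). In the remaining cases it follows from (5) and (6).

The modular branching rule [A, BK] says that a simple module $L$ of a cyclotomic quotient with $e_i^{(r)}L\cong D_\mu$ is $D_{\mu\uparrow_i^r}$. Induction gives (4). ∎

**Proof of Theorem B.** If $X$ has a through strand, it has no loops and at most one compatible orientation. The formula is then (4).

Now fix $P$, and suppose some $P_k$ has a compatible orientation. The orientation of $P$ and the integer $w$ do not depend on $k$. The loops of $P_k$ can be oriented in $\dim(V^{\otimes k})_w$ ways. So $P$ contributes to (4) the sum
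$$q^{h+\deg o}\sum_k\dim(V^{\otimes k})_w\,\chi_{P_k}=q^{h+\deg o}\sum_m\dim T(m)_w\,\theta_{P_m}.$$
This proves the formula, including the stated vanishing.

If $|A|\ne|B|$, every compatibly oriented diagram has a through strand. If $\alpha$ or $\beta$ has a zero entry, (1) forces all loops to have the same direction. Then $w=\pm m$ and $\dim T(m)_w=1$. ∎

## 7. Specht modules

Recall from [KMR, S] that $\operatorname{ch}S_\lambda=\sum_{\mathtt T}q^{\deg\mathtt T}\mathbf i_{\mathtt T}$, summed over standard tableaux. When an $i$-node is added, it contributes to $\deg\mathtt T$ the number of addable minus removable $i$-nodes strictly above it.

Encode a subpartition $\sigma$ of a partition $\lambda$ of charge $\kappa$ by particles at $\kappa+\sigma_r-r+1$, for $1\le r\le\lambda_1'$. These stay in the window, and adding an $i$-node is a move $i$.

**Proof of Theorem C(1).** An elementary partition has Specht character $q^g\operatorname{ch}C(A,\alpha)$, with the data in the table. This is immediate for rows and columns. In the third case the window embeds in $I$, so tableaux correspond to words in $W(A,\alpha)$. Their degrees are zero. Indeed, the content of a new node differs from that of any addable or removable node above it by a nonzero integer of absolute value less than $e$.

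For a bipartition, an $i$-node of the second component also sees the current first component. That component has $\delta_{i,\kappa_1}-\sum_j a_{ij}$ more addable than removable $i$-nodes, where $j$ runs over the residues of its nodes. Comparing with (F4) gives
$$\operatorname{ch}S_\lambda=q^{g_1+g_2+\alpha_{\kappa_1}}\operatorname{ch}\bigl(C(A,\alpha)\circ C(B,\beta)\bigr).$$
Apply (F1) and Theorem B. ∎

**Proof of Theorem C(2).** Regard the windows as disjoint directed paths mapping to the cycle $I$. Add vertices and edges to complete them to a double cover of this cycle.

Standard tableaux correspond to sequences of particle moves on the cover, with at most one particle per vertex, that use each edge a prescribed number of times. Their words are legal, so $S_\lambda$ has width at most two. Some edge is unused, because the windows contain no cycle.

We show that if $f_X(S_\lambda)\ne0$, then its value at $q=1$ is $1$ and some $d_i(X)=0$. By (3) and (7), this proves the theorem.

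Suppose the cover is disconnected. At $q=1$, the character is then that of a product $C(A,\alpha)\circ C(B,\beta)$ in which $\alpha_i$ or $\beta_i$ vanishes for some $i$. By (1), a compatible orientation forces $d_i=0$ and is unique. Apply (4).

Suppose the cover is connected, and let an unused edge lie over $H_i$. Removing both edges over $H_i$ leaves two sheets. Colour them so that the other edge over $H_i$ runs from red to blue.

As in Proposition 5, a tableau orients its ladder cut along $H_i$, and is determined by its word and this orientation. Both halves of every $i$-rung point towards $H_i$. So each component meets $H_i$ at most once, and no closed component meets it. Thus $d_i=0$ and there are no loops.

The orientations of all arcs are fixed by their ends. So at most $2^{c(\mathbf i)}$ tableaux have word $\mathbf i$, as required. ∎

**Recovering Sutton's theorem.** For $((n-m),(1^m))$ with $n\geq1$, we have $A=I\setminus\{\kappa_2+1\}$ and $B=\{\kappa_1\}$. The total shift is
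$$x=g_2+\alpha_{\kappa_1}+h=\lfloor m/e\rfloor+\alpha_{\kappa_1-1}.\tag{8}$$
Let $e\ge3$. A compatibly oriented admissible diagram has exactly $e-2$ through strands, since (A2) excludes $e$ of them. It has one cap if $\kappa_2\equiv\kappa_1-1$, and none otherwise. It has one cup if $n\equiv\kappa_2-\kappa_1+1$, and none otherwise.

Each cap or cup joins the unique downward endpoint on its boundary to one of its two neighbours. The multiplicities in Sutton's Cases I–IV are therefore the monomials, counted with repetition, of
$$q^x,\qquad q^x(1+q),\qquad q^x(1+q^{-1}),\qquad q^x(1+q)(1+q^{-1}),$$
omitting any whose diagram fails (A1).

**Proof of Corollary D.** Equation (8) gives the stated $x$. By §4, the admissible diagrams are indexed by the pairs $(b,j)$. Such a diagram has a cap across $H_b$ if $\kappa_2=1$, then $k=u-j$ loops, and then $r$ cups. It satisfies $d_0+d_1=j$.

In a compatible orientation, the cap is rightward exactly when $b=1$. Let $\rho\in\{0,r\}$ be the number of rightward cups. Summing (1) over both walls gives
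$$m=j+b+(k+w)+\rho.$$
Thus $w=m-b-u-\rho$ and $\deg o=\rho-b$. Conversely, this equation and the bottom directions ensure compatibility, because a single particle has only one word of each length. Theorem C(1) now gives the formula. When $r=1$, parity makes at least one of its two terms vanish.

It remains to identify the labels. The peeling word consists of the cap letter if there is one, then $k$ loop pairs, then $j$ doubled letters, and finally $r$ single letters. Apply Theorem A(4) with the signature rule.

| $(\kappa_2,b)$ | after the cap and loops | after the first doubled letter |
|---|---|---|
| $(0,0)$ | $((2k),\varnothing)$ | $((2k+1),(1))$ |
| $(1,0)$ | $((2k+1),\varnothing)$ | $((2k+2,1),\varnothing)$ |
| $(1,1)$ | $((2k),(1))$ | $((2k+1),(2))$ |

Each further doubled letter adds one node to each of the first two rows of the first component. Any removable node of that residue lies in the second component and cancels against the addable node $(3,1,1)$. A final single letter lengthens the first row. This gives $\mu_{b,j}$. ∎

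For example, let $e=2$ and $\kappa=(0,0)$. Then $[S_{((2),(1^2))}:D_{((4),\varnothing)}]_q$ equals $2q^2$ if $p=2$, and $q^2$ otherwise.
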